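\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\mE}{\mathbb E}
\newcommand{\mK}{\mathbb K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\sL}{\mathscr L}
\newcommand{\sG}{\mathscr G}
\newcommand{\sC}{\mathscr C}
\newcommand{\eps}{\varepsilon}
\newcommand{\dif}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\begin{document}

\title[Heat kernels with rough jumps and critical drifts]{Heat kernels of supercritical stable-like operators with rough kernels and critical drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha\in(0,2)$. We study nonlocal operators on $\R^d$ with jump kernel $\kappa(t,x,z)|z|^{-d-\alpha}$ and a possibly unbounded drift $b(t,x)$. The function $\kappa$ lies between two positive constants, is only measurable in $(t,z)$, and need not be even in $z$. Suppose that $\kappa$ is Dini continuous in $x$ and that the spatial modulus of continuity of $b$ satisfies
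$$
\int_0^1 r^{-1-(1-\alpha)^+}\omega_b(r)\,\dif r<\infty .
$$
We prove that the martingale problem is well posed and that its solution has a continuous density with sharp two-sided bounds. If the modulus of $\kappa$ satisfies the same condition as $\omega_b$, we also bound the logarithmic gradient. For $\alpha\le1$ the condition on $\omega_b$ is optimal. For drifts of arbitrary size in the critical class $C^{1-\alpha}$, we construct a transition function which obeys two-sided bounds with an adjoint solution in place of Lebesgue measure. The proofs use weighted maximum principles instead of a parametrix.
\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha\in(0,2)$ and $d\ge1$ be fixed, and put $\beta_0:=(1-\alpha)^+$. We are concerned with the operator
\begin{equation}\label{OP}
\sL_tf(x):=\cL^{\kappa(t,x,\cdot)}f(x)+b(t,x)\cdot\nabla f(x),
\end{equation}
where $b:\R_+\times\R^d\to\R^d$ and $\kappa:\R_+\times\R^d\times\R^d\to\R$ are Borel functions and
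$$
\cL^\nu f(x):=\lim_{\eps\downarrow0}\int_{|z|>\eps}\delta_f(x;z)\frac{\nu(z)\,\dif z}{|z|^{d+\alpha}},\qquad
\delta_f(x;z):=f(x+z)-f(x)-z^{(\alpha)}\cdot\nabla f(x).
$$
Here $z^{(\alpha)}:=z(\one_{\alpha>1}+\one_{\alpha=1}\one_{|z|\le1})$. Let $\mK$ be the space of bounded Borel functions $\nu$ on $\R^d$ which, in the case $\alpha=1$ only, also satisfy
\begin{equation}\label{CAN}
\int_{r<|z|<R}z\,\nu(z)|z|^{-d-1}\dif z=0,\qquad 0<r<R<\infty.
\end{equation}
The spatial moduli of the coefficients are
$$
\omega_b(r):=\sup_{t,\,|x-y|\le r}|b(t,x)-b(t,y)|,\qquad
\omega_\kappa(r):=\sup_{t,z,\,|x-y|\le r}|\kappa(t,x,z)-\kappa(t,y,z)|.
$$
Our standing assumptions are that, for some $\kappa_0,\kappa_1\ge1$,
\begin{gather}
|b(t,0)|\le\kappa_0,\qquad \omega_b(r)\le\kappa_0r^{\beta_0}\quad(0<r\le1),\tag{$\mathbf H_b$}\label{Hb}\\
\kappa(t,x,\cdot)\in\mK,\qquad \kappa_1^{-1}\le\kappa(t,x,z)\le\kappa_1.\tag{$\mathbf H_\kappa$}\label{Hk}
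\end{gather}
They allow $b$ to grow linearly. For the main theorem we add the Dini condition
\begin{equation}
\int_0^1\big(\omega_\kappa(r)+r^{-\beta_0}\omega_b(r)\big)\frac{\dif r}r<\infty,\tag{$\mathbf D$}\label{D}
\end{equation}
and for the gradient estimate the following condition, which is void when $\alpha\ge1$:
\begin{equation}
J_\kappa:=\one_{\alpha<1}\int_0^1r^{\alpha-2}\omega_\kappa(r)\,\dif r<\infty.\tag{$\mathbf G$}\label{G}
\end{equation}
The case $\alpha<1$, in which the drift has higher order than the nonlocal part, is known as \emph{supercritical}. For $\alpha\le1$ the $C^{1-\alpha}$ seminorm of $b$ is invariant under the scaling of the equation, so \eqref{Hb} is a critical assumption. Below this regularity, weak uniqueness can fail \cite{TTW}.

\smallskip

We first recall what is known. Two-sided bounds for stable jump diffusions go back to Kolokoltsov \cite{Ko}. For $\alpha>1$ a drift in a Kato class is a perturbation \cite{BJ}. Kernels that are measurable in $z$ and H\"older in $x$ were treated by Chen and Zhang \cite{CZ16,CZ18} and by Jin \cite{Jin}, with a drift allowed only for $\alpha>1$. For $b=0$, the paper \cite{CZ20} allows $\omega_\kappa$ to be the square of a slowly varying Dini function. Its gradient bound requires $\alpha>1/2$; see \cite{LSX} for smaller $\alpha$.

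In the supercritical case, the flow of $b$ was built into the parametrix by Knopova and Kulik \cite{KK} and Kulik \cite{Ku}, for isotropic noise. Much more general jump measures, for which pointwise stable-type bounds can fail, are considered in \cite{KKS}. The result closest to ours is due to Menozzi and Zhang \cite[Theorem 1.1]{MZ}. They obtained two-sided, fractional derivative and logarithmic gradient estimates, for every $\alpha\in(0,2)$, for the density of
\begin{equation}\label{SDE}
\dif X_t=b(t,X_t)\,\dif t+a(t,X_{t-})\,\dif L^{(\alpha)}_t .
\end{equation}
There $L^{(\alpha)}$ is rotationally invariant, $a$ is bounded and elliptic, $b$ may be unbounded, and both coefficients have H\"older exponents strictly larger than $\beta_0$.

Less is known at the exponent $1-\alpha$. Silvestre \cite{Si} proved H\"older continuity of solutions, and Zhao \cite{Zh} proved weak uniqueness when the seminorm of $b$ is small. Maekawa and Miura \cite{MM} gave upper bounds for divergence free drifts. Kinzebulatov, Madou and Sem\"enov \cite{KMS} showed that a drift equal to $c|x|^{-\alpha}x$ near the origin, with $c>0$, makes the heat kernel vanish at $y=0$.

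\smallskip

The parametrix of \cite{MZ} relies on the fact that the gradient of the isotropic stable density decays faster than the density. For general stable-like kernels this is false \cite{DZ}. One only has $|\nabla p_0|\le C\tau^{-1/\alpha}p_0$ for the frozen density $p_0$ at time $\tau$. Even for a bounded drift, the resulting bound on the $L^1$ norm of the parametrix error is at least of order $\tau^{1-1/\alpha}$, which is not integrable when $\alpha\le1/2$.

We therefore use no frozen density. We first prove a Harnack inequality which reduces the two-sided estimate to a bound on the mass $\int p(s,x,t,y)\dif x$. It needs only \eqref{Hb} and \eqref{Hk}. Next we prove a weighted Schauder estimate under \eqref{D}. This yields the derivative bounds. It also shows that the relative changes of the mass over dyadic time intervals are summable.

Several ideas are borrowed. The lower bound in the Harnack inequality follows the moving frame and ODE argument of \cite{Si}. The upper bound exploits the dissipation at a maximum point, as in \cite{CV}. For driftless equations in divergence form, estimates with time-integrated tails and Harnack inequalities without a time lag were obtained by energy methods in \cite{KW,LW}. Bounding a fundamental solution through an adjoint solution is Escauriaza's approach to second order equations \cite{Es}. The frequency localized maximum principle comes from \cite{WZ}, and dyadic methods were applied to supercritical drifts in \cite{CZZ,LiZ,LZ}. Our uniqueness proof uses approximately harmonic functions in the spirit of \cite{Ku}.

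\smallskip

We need some notation. Let $\varrho$ be a smooth probability density with compact support in the unit ball $B_1$. Set $\varrho_\eps:=\eps^{-d}\varrho(\cdot/\eps)$ and $b_\eps(t,\cdot):=b(t,\cdot)*\varrho_\eps$. For $s<t$, let $\theta_{s,t}(x)$ be the value at time $t$ of the solution of
\begin{equation}\label{ODE}
\dot\gamma_r=b_{(t-s)^{1/\alpha}}(r,\gamma_r),\qquad\gamma_s=x,
\end{equation}
and define
\begin{gather*}
\phi(s,x,t,y):=(t-s)\big((t-s)^{1/\alpha}+|\theta_{s,t}(x)-y|\big)^{-d-\alpha},\\
\cD f(x):=\sup\{|\cL^\nu f(x)|:\ \nu\in\mK,\ |\nu|\le1\}.
\end{gather*}
A solution of the martingale problem from $(s,x)$ is the law of a c\`adl\`ag process with $X_s=x$ such that $f(X_t)-\int_s^t\sL_rf(X_r)\dif r$ is a martingale for all $f\in C_c^\infty$. We put $\Theta:=(d,\alpha,\kappa_0,\kappa_1)$. The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided inequalities up to multiplicative constants.

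Our main result is the following.

\begin{theorem}\label{Main}
Assume \eqref{Hb}, \eqref{Hk} and \eqref{D}. For every $(s,x)$ the martingale problem has a unique solution. For $t>s$, the law of $X_t$ has a density $p(s,x,t,y)$, which is continuous in $(x,y)$. For every $T>0$ the following hold for $0\le s<t\le T$ and $x,y\in\R^d$, with constants depending only on $T,\Theta,\omega_b,\omega_\kappa$.
\begin{enumerate}[(i)]
\item {\bf (Two-sided estimate)}
\begin{equation}\label{TW}
p(s,x,t,y)\asymp\phi(s,x,t,y).
\end{equation}
\item {\bf (Fractional derivative estimate)} $\cL^\nu p(s,\cdot,t,y)(x)$ exists for all $\nu\in\mK$, and
\begin{equation}\label{FR}
\cD p(s,\cdot,t,y)(x)\lesssim(t-s)^{-1}\phi(s,x,t,y).
\end{equation}
\item {\bf (Gradient estimate)} If \eqref{G} also holds, then $p$ is $C^1$ in $x$ and
\begin{equation}\label{GR}
|\nabla_x\log p(s,x,t,y)|\lesssim(t-s)^{-1/\alpha}.
\end{equation}
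In this case, for $s<s'<t$,
\begin{equation}\label{BK}
p(s,x,t,y)=p(s',x,t,y)+\int_s^{s'}\sL_rp(r,\cdot,t,y)(x)\,\dif r.
\end{equation}
\end{enumerate}
\end{theorem}

For $\alpha\le1$ the condition on $\omega_b$ cannot be weakened, even for additive isotropic noise.

\begin{theorem}\label{Sharp}
Let $\alpha\in(0,1]$ and $\kappa\equiv1$. Let $\omega$ be continuous, concave and nondecreasing on $[0,1]$, with $\omega(0)=0$ and $\int_0^1r^{\alpha-2}\omega(r)\dif r=\infty$. Then there is a bounded time-independent drift with $\omega_b\le\omega$ on $[0,1]$ such that, for every $T>0$ and $x\in\R^d$, no solution of the martingale problem from $(0,x)$ satisfies the lower bound in \eqref{TW}.
\end{theorem}

The last result describes what remains true at the critical exponent. In its second part we assume that
\begin{equation}\tag{$\mathbf H_{\rm div}$}\label{Hdiv}
\begin{gathered}
\sup_{\eps,t,x}\Big|\int_{|z|>\eps}\big(\kappa(t,x-z,z)-\kappa(t,x,z)\big)\frac{\dif z}{|z|^{d+\alpha}}\Big|<\infty,\\
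\sup_{t,x}|\dv b(t,\cdot)|(B(x,r))\le r^{d-\alpha}\varpi(r)\quad(0<r\le1),\qquad\int_0^1\varpi(r)\frac{\dif r}r<\infty,
\end{gathered}
\end{equation}
where $\dv b(t,\cdot)$ is required to be a Radon measure.

\begin{theorem}\label{End}
Let $\alpha\in(0,1]$ and assume only \eqref{Hb} and \eqref{Hk}. Along a subsequence, the transition functions of the regularized coefficients \eqref{APP} converge weakly to a Markov transition function $P_{s,t}(x,\dif y)$ with the following properties.
\begin{enumerate}[(i)]
\item The measure $m_{s,t}(\dif y):=\int_{\R^d}P_{s,t}(x,\dif y)\,\dif x$ is locally finite, and for $0\le s<t\le T$, with constants depending only on $T,\Theta$,
\begin{equation}\label{FAC}
P_{s,t}(x,\dif y)\asymp\phi(s,x,t,y)\,m_{s,t}(\dif y).
\end{equation}
\item Under \eqref{Hdiv}, $P_{s,t}$ has a density which is continuous in $(x,y)$ and satisfies \eqref{TW}. The constants depend only on $T,\Theta$ and the bounds in \eqref{Hdiv}.
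\item If $b$ and $\kappa$ are continuous in $x$, or if \eqref{Hdiv} holds, then for each $(s,x)$ the martingale problem has a Markov solution with transition function $P$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{Main} contains \cite[Theorem 1.1]{MZ}. Equation \eqref{SDE} corresponds to the even kernel $\kappa=|\det a^{-1}|(|z|/|a^{-1}z|)^{d+\alpha}$. The flow used in \cite{MZ} gives a comparable $\phi$, by Lemma \ref{Flow}. Taking for $\nu$ the sign of the second difference gives
$$
\int|f(x+z)+f(x-z)-2f(x)|\,|z|^{-d-\alpha}\dif z\le2\cD f(x).
$$
The theorem also says more about \eqref{SDE} itself. For (i) and (ii), $a$ need only be Dini continuous. For $\alpha\le1$, the drift modulus $r^{1-\alpha}|\log r|^{-\lambda}$ near $r=0$, with $\lambda>0$, is admissible exactly when $\lambda>1$.
\end{remark}

\begin{remark}
The first line of \eqref{Hdiv} holds if $\kappa$ does not depend on $x$. It also holds if the jump intensity is symmetric, that is, $\kappa(t,x-z,z)=\kappa(t,x,-z)$. So for $\alpha<1$ and such measurable kernels, \eqref{TW} holds for every divergence free drift in $C^{1-\alpha}$, with no smallness condition. For these kernels this sharpens the upper bound of \cite{MM} to a two-sided one.
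\end{remark}

\begin{remark}
We do not prove uniqueness in Theorem \ref{End}. We also make no claim of optimality for the conditions on $\omega_\kappa$, or for the condition on $\omega_b$ when $\alpha>1$.
\end{remark}

Section \ref{S2} collects facts about flows, maximum principles and dyadic blocks. In Section \ref{S3} we prove \eqref{FAC} for smooth coefficients. Section \ref{S4} contains the a priori estimates for the derivatives and for the mass. The three theorems are proved in Section \ref{S5}.

\section{Preliminaries}\label{S2}

In Sections \ref{S2} and \ref{S3} all times lie in $[0,T]$, and constants depend only on $T$ and $\Theta$ unless otherwise stated. A \emph{modulus} is a nondecreasing subadditive function $\omega:\R_+\to\R_+$. It satisfies $\omega(\lambda r)\le(1+\lambda)\omega(r)$. Both $\omega_b$ and $\omega_\kappa$ are moduli. We fix a smooth cutoff $\psi$ with $\one_{B_1}\le\psi\le\one_{B_2}$, and the weight
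$$
W(x):=(1+|x|^2)^{-(d+\alpha)/2}.
$$

\subsection{Approximate characteristics}
By \eqref{Hb}, $\omega_b(\rho)\lesssim\rho^{1-\alpha}$ for $0<\rho\le T^{1/\alpha}$. Hence
\begin{equation}\label{OB}
\omega_b(r)\lesssim\rho^{-\alpha}(\rho+r),\qquad r\ge0,\quad 0<\rho\le T^{1/\alpha}.
\end{equation}

\begin{lemma}\label{Flow}
Let $\rho=(t-s)^{1/\alpha}$. Let $\gamma$ and $\gamma'$ be absolutely continuous curves on $[s,t]$, both satisfying $|\dot\gamma_r-b(r,\gamma_r)|\le\omega_b(\rho)$ a.e. Then
$$
\rho+|\gamma_t-\gamma'_t|\asymp\rho+|\gamma_s-\gamma'_s|.
$$
If $\gamma_t=y$, then for all $x$,
\begin{equation}\label{PHI}
\phi(s,x,t,y)\asymp\rho^{-d}W\big((x-\gamma_s)/\rho\big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{OB}, the function $D_r:=\rho+|\gamma_r-\gamma'_r|$ satisfies $|\dot D_r|\lesssim D_r/(t-s)$. This gives the first claim. Since $|b_\eps-b|\le\omega_b(\rho)$ for $\eps\le\rho$, we may take for $\gamma'$ the solution of \eqref{ODE}, and \eqref{PHI} follows.
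\end{proof}

Such a curve ending at a given $y$ always exists: solve the equation in \eqref{ODE} backward in time.

\subsection{Maximum principles}
We call
$$
\sG f(x)=\cL^{\tilde\kappa(x,\cdot)}f(x)+\tilde b(x)\cdot\nabla f(x)
$$
a \emph{normalized operator} if $\tilde\kappa$ satisfies \eqref{Hk}, $\tilde b$ is bounded, $\tilde b(0)=0$, and the coefficients have spatial moduli $\tilde\omega_\kappa,\tilde\omega_b$ with $\tilde\omega_b(1)\lesssim1$. Then $|\tilde b(x)|\lesssim1+|x|$. No constant will depend on $\|\tilde b\|_\infty$.

We have the elementary bounds
\begin{equation}\label{W}
(1+|x|)|\nabla W|+|\nabla^2W|+W*W\lesssim W,\qquad W(x+z)\lesssim(1+|z|)^{d+\alpha}W(x).
\end{equation}
Splitting the integral at $|z|=1$ therefore gives
\begin{equation}\label{GW}
|\sG W|\lesssim W.
\end{equation}
If $0\le v\in C_b^2$ and $v(x_0)=0$, then $\nabla v(x_0)=0$, and so
\begin{equation}\label{TOUCH}
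\sG v(x_0)\ge\kappa_1^{-1}\int v(x_0+z)|z|^{-d-\alpha}\dif z.
\end{equation}
The next lemma allows us to use this when the coefficients are only measurable in time.

\begin{lemma}\label{Env}
Let $F(\sigma,x)=F(0,x)+\int_0^\sigma G(\sigma',x)\dif\sigma'$ on $[0,1]\times\R^d$. Assume that $F(0,\cdot)$ is continuous, and that $G$ is locally bounded and locally Lipschitz in $x$, uniformly in $\sigma$. Let $a\in[-\infty,\infty)$ satisfy $\limsup_{|x|\to\infty}\sup_\sigma F(\sigma,x)\le a$, and put $\Lambda(\sigma):=a\vee\sup_xF(\sigma,x)$.

Then $\Lambda$ is continuous. On $\{\Lambda>a\}$ it is locally Lipschitz, the supremum is attained, and for a.e.\ $\sigma$ we have $\Lambda'(\sigma)=G(\sigma,x_0)$ at every maximum point $x_0$.
\end{lemma}

\begin{proof}
For $a'>a$, the supremum in $a'\vee\Lambda$ can be restricted to a fixed compact set. So $a'\vee\Lambda$ is Lipschitz, which gives everything except the formula for $\Lambda'$. Let $\sigma$ be a Lebesgue point of $G(\cdot,x)$ for all $x\in\mathbb Q^d$. By equicontinuity, $\partial_\sigma F(\sigma,x)=G(\sigma,x)$ for all $x\in\R^d$. The function $\Lambda-F(\cdot,x_0)$ has a minimum at $\sigma$, so the formula holds whenever $\Lambda'(\sigma)$ also exists.
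\end{proof}

When $a=0$, an inequality $\Lambda'\le\mu\Lambda+R(\sigma)$ on $\{\Lambda>0\}$, with $\mu\in\R$ and $R\ge0$, yields the usual Gronwall bound. One simply integrates from the last zero of $\Lambda$, if there is one.

\subsection{Weighted dyadic estimates}
Let $\chi$ be a real radial Schwartz function with $\hat\chi\in C_c^\infty(B_2)$ and $\hat\chi=1$ on $B_1$. Put $\chi_k:=2^{kd}\chi(2^k\cdot)$ for $k\in\mathbb Z$, and
$$
\Delta_kf:=h_k*f,\qquad h_0:=\chi,\qquad h_k:=\chi_k-\chi_{k-1}\quad(k\ge1).
$$
For $k\ge1$ the spectrum of $\Delta_kf$ lies in $\{2^{k-1}\le|\xi|\le2^{k+1}\}$. For $w:=W+\eps$ with $\eps\in[0,1]$, we write $\|f\|_w:=\sup|f|/w$. All constants below are independent of $\eps$. By \eqref{W}, if $h$ is a fixed Schwartz function and $\omega$ is a modulus or the constant $1$, then
\begin{equation}\label{CONV}
\int2^{kd}|h(2^kz)|\,\omega(|z|)\,w(x-z)\,\dif z\lesssim\omega(2^{-k})w(x),\qquad k\ge0.
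\end{equation}
Likewise $\|\Phi-\chi_k*\Phi\|_\infty\lesssim\omega(2^{-k})$ if $\Phi$ has modulus $\omega$.

\begin{lemma}\label{LP}
Let $\sG$ be normalized, $f\in C_b^\infty$, $\|f\|_w<\infty$ and $f_k:=\Delta_kf$.
\begin{enumerate}[(i)]
\item We have $\|f_k\|_w\lesssim\|f\|_w$, $\|\nabla^jf_k\|_w\lesssim2^{jk}\|f_k\|_w$ for $j=1,2$, and $\|\cD f_k\|_w\lesssim2^{\alpha k}\|f_k\|_w$.
\item There are constants $k_0\ge1$ and $c>0$ with the following property. If $k\ge k_0$, $\Lambda>0$ and $f_k\le\Lambda w$ with equality at $x_0$, then $\sG f_k(x_0)\le-c2^{\alpha k}f_k(x_0)$.
\item For all $k\ge0$,
$$
\|\Delta_k\sG f-\sG f_k\|_w\lesssim\sum_{j\ge0}\Big(2^{\alpha j}\tilde\omega_\kappa(2^{-k})+2^j\tilde\omega_b(2^{-(j\vee k)})\Big)\|f_j\|_w.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first two bounds follow from \eqref{CONV} and $f_k=\chi_{k+1}*f_k$. For the third, let $\|f_k\|_w=1$. On $\{|z|\le2^{-k}\}$, Taylor's formula bounds $|\delta_{f_k}(x;z)|$ by $C2^k|z|w(x)$ if $\alpha<1$, and by $C4^k|z|^2w(x)$ if $\alpha\ge1$. On $\{|z|>2^{-k}\}$, the gradient term contributes nothing if $\alpha\le1$, by \eqref{CAN}, and at most $C2^{\alpha k}w(x)$ if $\alpha>1$. Finally, \eqref{W} gives
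$$
\int_{|z|>2^{-k}}\big(w(x+z)+w(x)\big)|z|^{-d-\alpha}\dif z\lesssim2^{\alpha k}w(x).
$$

(ii) The function $g:=2^{-kd}\chi_{k-3}^2$ is even and nonnegative, and its spectrum is a compact subset of $B_{2^{k-1}}$. Hence $g*f_k=0$. Also $2^{\alpha k}g(z)\lesssim|z|^{-d-\alpha}$, and $g*w\gtrsim w$ by \eqref{W}. Applying \eqref{TOUCH} to $v=\Lambda w-f_k$, we get
$$
\Lambda\sG W(x_0)-\sG f_k(x_0)\gtrsim2^{\alpha k}(g*v)(x_0)=2^{\alpha k}\Lambda(g*w)(x_0)\gtrsim2^{\alpha k}\Lambda w(x_0).
$$
By \eqref{GW}, the first term can be absorbed when $k$ is large.

(iii) The nonlocal part of the commutator equals
$$
\int h_k(x-x')\,\cL^{\tilde\kappa(x',\cdot)-\tilde\kappa(x,\cdot)}f(x')\,\dif x'.
$$
By \eqref{CONV} its norm is at most $C\tilde\omega_\kappa(2^{-k})\|\cD f\|_w$, and $\|\cD f\|_w\lesssim\sum_j2^{\alpha j}\|f_j\|_w$ by (i). The drift part is $\sum_jI_j$, where
$$
I_j(x):=\int h_k(x-x')\big(\tilde b(x')-\tilde b(x)\big)\cdot\nabla f_j(x')\,\dif x'.
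$$
We always have $\|I_j\|_w\lesssim\tilde\omega_b(2^{-k})2^j\|f_j\|_w$, which suffices for $j\le k+3$. For $j>k+3$, the operator $\Delta_k$ annihilates both $\nabla f_j$ and $(\chi_{j-3}*\tilde b)\cdot\nabla f_j$. Thus
$$
I_j=\Delta_k\big((\tilde b-\chi_{j-3}*\tilde b)\cdot\nabla f_j\big),\qquad\|I_j\|_w\lesssim\tilde\omega_b(2^{-j})2^j\|f_j\|_w,
$$
which completes the proof.
\end{proof}

Translation invariant operators preserve mass. The next lemma measures how far $\sG$ is from doing so.

\begin{lemma}\label{Int}
Let $\sG$ be normalized, $f\in C_b^\infty$ and $\|f\|_W<\infty$. Then
\begin{align*}
\Big|\int\sG f_k\,\dif x\Big|&\lesssim\big(2^{\alpha k}\tilde\omega_\kappa(2^{-k})+2^k\tilde\omega_b(2^{-k})\big)\|f_k\|_W,\qquad k\ge1,\\
\Big|\int\sG f_0\,\dif x\Big|&\lesssim\Big(\int_1^\infty\frac{\tilde\omega_\kappa(r)}{r^{1+\alpha}}\,\dif r+\tilde\omega_b(1)\Big)\|f_0\|_W.
\end{align*}
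\end{lemma}

\begin{proof}
Each $f_k$ is integrable together with its first two derivatives, so Fubini's theorem applies in $(x,z)$. For $k\ge1$ we have $\chi_{k-2}*f_k=0$. Therefore the integral does not change if we subtract from $\tilde\kappa$ and $\tilde b$ their convolutions in $x$ with $\chi_{k-2}$. The new kernel belongs to $\mK$ for each $x$. The new coefficients are bounded by $C\tilde\omega_\kappa(2^{-k})$ and $C\tilde\omega_b(2^{-k})$. Lemma \ref{LP}(i) now gives the first bound.

Let $\|f_0\|_W=1$. If $\Phi$ is bounded with modulus $\omega$, then
\begin{equation}\label{IBP}
\Big|\int\Phi\nabla g\Big|\le\Big|\int(\Phi-\chi*\Phi)\nabla g\Big|+\Big|\int g\,\nabla(\chi*\Phi)\Big|\lesssim\omega(1)\big(\|g\|_1+\|\nabla g\|_1\big).
\end{equation}
This handles the drift. Put $H(z):=|\int\delta_{f_0}(x;z)\tilde\kappa(x,z)\dif x|$. For $|z|\le1$ we have $\delta_{f_0}(\cdot\,;z)=z\cdot\nabla g_z$, where
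$$
g_z:=\int_0^1\big(f_0(\cdot+\lambda z)-\one_{\alpha\ge1}f_0\big)\dif\lambda.
$$
So \eqref{IBP} gives $H(z)\lesssim\tilde\omega_\kappa(1)|z|$ if $\alpha<1$, and $H(z)\lesssim\tilde\omega_\kappa(1)|z|^2$ if $\alpha\ge1$. For $|z|>1$, the substitution $x\mapsto x-z$ in the term $f_0(x+z)$ and \eqref{IBP} give $H(z)\lesssim\tilde\omega_\kappa(|z|)+\tilde\omega_\kappa(1)|z^{(\alpha)}|$. It remains to integrate against $|z|^{-d-\alpha}$.
\end{proof}

\section{Heat kernel bounds for smooth coefficients}\label{S3}

Let $\sC$ be the class of pairs $(b,\kappa)$ which satisfy \eqref{Hb} and \eqref{Hk} with given constants and have two further properties:
\begin{itemize}
\item $b$, $\kappa$ and their $x$-derivatives of every order are bounded;
\item $\kappa(t,x,z)=1$ for $|z|\le\eps_0$, for some $\eps_0\in(0,1]$.
\end{itemize}
These two properties are used only qualitatively. For $(b,\kappa)\in\sC$ we define the bounded functions
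\begin{equation}\label{V}
\begin{split}
b^\circ(t,x)&:=b(t,x)-\int_{|z|>\eps_0}z^{(\alpha)}\kappa(t,x,z)\frac{\dif z}{|z|^{d+\alpha}},\\
V(t,x)&:=-\dv b^\circ(t,x)+\int_{|z|>\eps_0}\big(\kappa(t,x-z,z)-\kappa(t,x,z)\big)\frac{\dif z}{|z|^{d+\alpha}}.
\end{split}
\end{equation}

\begin{lemma}\label{Reg}
Let $(b,\kappa)\in\sC$. There is a c\`adl\`ag Markov process, with transition function $P_{s,t}$, which solves the martingale problem for all test functions in $C_b^2$. For $f\in C_c^\infty$, the function $U(r,x):=P_{r,t}f(x)$ has bounded $x$-derivatives of all orders and vanishes as $|x|\to\infty$, uniformly in $r\in[0,t]$. Moreover,
\begin{equation}\label{BW}
U(s)=f+\int_s^t\sL_rU(r)\,\dif r,\qquad
\int U(s)\,\dif x=\int f\,\dif x+\int_s^t\!\!\int U(r)V(r)\,\dif x\,\dif r.
\end{equation}
Finally, $\int\sL_tg\,\dif x=\int gV(t)\,\dif x$ if $g\in C_b^2$ and $g,\nabla g,\nabla^2g\in L^1$.
\end{lemma}

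\begin{proof}
Write $\sL_t=\mathscr A_t+\mathscr R_t$, where
$$
\mathscr R_tf(x):=\int_{|z|>\eps_0}\big(f(x+z)-f(x)\big)\kappa(t,x,z)|z|^{-d-\alpha}\dif z.
$$
Then $\mathscr A_t$ is the generator of $\dif Y_t=b^\circ(t,Y_t)\dif t+\dif Z_t$, where $Z$ is an isotropic stable process with the jumps larger than $\eps_0$ removed. The noise is additive, so this equation is solved path by path. Its solution is a flow of diffeomorphisms, with deterministic bounds on all spatial derivatives and on the inverse of the Jacobian. Hence its transition operators $Q_{s,t}$ are bounded on every $C_b^j$ and on $L^1$, and they satisfy both Kolmogorov equations on $C_b^\infty$.

The operators $\mathscr R_t$ are bounded on the same spaces, uniformly in $t$. For large $\lambda$, $I+\mathscr R_t/\lambda$ is a Markov kernel. We let $Y$ jump according to this kernel at the times of an independent Poisson process of rate $\lambda$. The resulting process solves the martingale problem, and
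$$
P_{s,t}=\e^{-\lambda(t-s)}\sum_{n\ge0}\int_{s<r_1<\dots<r_n<t}Q_{s,r_1}(\lambda+\mathscr R_{r_1})Q_{r_1,r_2}\cdots(\lambda+\mathscr R_{r_n})Q_{r_n,t}\,\dif r.
$$
The series converges in operator norm on $C_b^j$ and on $L^1$. This gives the derivative bounds, the bound $\sup_r\|U(r)\|_1<\infty$, and the first equation in \eqref{BW}.

The test functions $\psi((\cdot-x)/R)$ show that $P_{r,t}(x,B(x,2R)^c)\to0$ as $R\to\infty$, uniformly in $r$ and $x$. So $U$ vanishes at infinity. For the two integral identities, multiply by $\psi(\cdot/R)$, move $\sL_r$ onto this cutoff, and note that $\sL_r^*\psi(\cdot/R)\to V(r)$ boundedly and pointwise.
\end{proof}

\subsection{A Harnack inequality}
Let $(b,\kappa)\in\sC$ and $m_{s,t}(f):=\int P_{s,t}f\,\dif x$. Fix $s<t$ and $y\in\R^d$, put $\rho:=(t-s)^{1/\alpha}$, and let $0\le f\in C_c^\infty(B(y,\rho))$. Let $\gamma$ solve $\dot\gamma_r=b(r,\gamma_r)$ with $\gamma_t=y$. For $\sigma\in[0,1]$ and $r=t-\sigma(t-s)$, set
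\begin{equation}\label{RES}
u(\sigma,x):=P_{r,t}f(\gamma_r+\rho x),\qquad M:=\int u(1,x)\,\dif x=\rho^{-d}m_{s,t}(f).
\end{equation}
Then $u\ge0$, and $u(0)$ is supported in $B_1$. By \eqref{BW}, and by \eqref{CAN} when $\alpha=1$, we have $\partial_\sigma u=\sG_\sigma u$ in integrated form. The coefficients of $\sG_\sigma$ are
$$
\tilde\kappa(x,z)=\kappa(r,\gamma_r+\rho x,\rho z),\qquad\tilde b(x)=\rho^{\alpha-1}\big(b(r,\gamma_r+\rho x)-b(r,\gamma_r)\big).
$$
By \eqref{OB} this operator is normalized, with
\begin{equation}\label{MOD}
\tilde\omega_\kappa(\lambda)=\omega_\kappa(\rho\lambda),\qquad\tilde\omega_b(\lambda)=\rho^{\alpha-1}\omega_b(\rho\lambda).
\end{equation}

\begin{theorem}\label{Har}
Let $N:=2(d+\alpha)/\alpha$. For all $\sigma\in[0,1]$ and $x\in\R^d$,
\begin{equation}\label{HAR}
\sigma^Nu(\sigma,x)\lesssim MW(x)\lesssim u(1,x).
\end{equation}
Consequently,
\begin{equation}\label{HAR2}
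P_{s,t}f(x)\asymp m_{s,t}(f)\,\phi(s,x,t,y),
\end{equation}
and \eqref{FAC} holds uniformly over $\sC$.
\end{theorem}

\begin{proof}
Put $i(\sigma):=\int_{B_4}u(\sigma,x)\dif x$ and $I:=\int_0^1i(\sigma)\dif\sigma$. We first prove \eqref{HAR} with $I$ in place of $M$. Fix $\eps>0$.

\smallskip
\emph{(Step 1) Lower bound.} Let $\lambda(\sigma):=\min_x(u+\eps)/W$, and let $x_0$ be a minimum point. Then $v:=u+\eps-\lambda W$ is nonnegative and vanishes at $x_0$. If $x_0+z\in B_4$, then $|z|^{-d-\alpha}\gtrsim W(x_0)$. Lemma \ref{Env} with $a=-\infty$, together with \eqref{GW} and \eqref{TOUCH}, gives for a.e.\ $\sigma$
$$
\lambda'=\frac{\lambda\,\sG_\sigma W(x_0)+\sG_\sigma v(x_0)}{W(x_0)}\ge-C\lambda+c\int_{B_4}v\ge-C'\lambda+c\,i(\sigma).
$$
Hence $\lambda(1)\gtrsim I$. Letting $\eps\to0$, we obtain $u(1)\gtrsim IW$.

\smallskip
\emph{(Step 2) A barrier.} Let $\zeta(\sigma,x):=\sigma+1-\psi(x)$, $v:=u-\eps$ and
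$$
\Lambda(\sigma):=0\vee\sup_x\zeta^Nv/W.
$$
Then $\Lambda(0)=0$, and Lemma \ref{Env} applies with $a=0$. We claim that
\begin{equation}\label{CLAIM}
\Lambda'\lesssim\Lambda+i(\sigma)\quad\text{a.e.\ on }\{\Lambda>0\}.
\end{equation}
Let $x_0$ be a maximum point, $q:=\zeta(\sigma,x_0)\in(0,2]$ and $\Psi:=\zeta(\sigma,\cdot)^{-N}W$. Then $v\le\Lambda\Psi$, with equality at $x_0$. Therefore
\begin{equation}\label{LPRIME}
\Lambda'=\frac{N\Lambda}q+\frac{\sG_\sigma v(x_0)}{\Psi(x_0)},\qquad\nabla v(x_0)=\Lambda\nabla\Psi(x_0),\qquad\delta_v(x_0;z)\le\Lambda\delta_\Psi(x_0;z).
\end{equation}

\smallskip
\emph{(Step 3) The case $|x_0|\ge3$.} Here $q=1+\sigma$, and $\Psi=q^{-N}W$ outside $B_2$. By \eqref{LPRIME} and \eqref{W}, the drift, the jumps $|z|\le1$ and the gradient term of the larger jumps contribute at most $C\Lambda W(x_0)$ to $\sG_\sigma v(x_0)$. For $|z|>1$ we use
$$
v(x_0+z)-v(x_0)\le\Lambda W(x_0+z)+(u\one_{B_2})(x_0+z).
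$$
If $x_0+z\in B_2$, then $|z|^{-d-\alpha}\lesssim W(x_0)$. Since $W*W\lesssim W$, we obtain $\sG_\sigma v(x_0)\lesssim(\Lambda+i(\sigma))W(x_0)$. This is \eqref{CLAIM}.

\smallskip
\emph{(Step 4) The case $|x_0|<3$.} Now $\Psi(x_0)\asymp q^{-N}$. Let $0<\vartheta\le(1+\|\nabla\psi\|_\infty)^{-1}$ and $h:=\vartheta(q/2)^{2/\alpha}$. Then
$$
h\le\vartheta q/2\le1,\qquad q^{-1}\le\vartheta^\alpha h^{-\alpha},\qquad q^Nh^{-d-\alpha}=2^N\vartheta^{-d-\alpha}.
$$
On $B(x_0,h)$ we have $\zeta\ge q/2$, so $|\nabla^j\Psi|\lesssim q^{-j}\Psi(x_0)$ for $j=1,2$. Consider the drift, the jumps $|z|\le h$, and the gradient term of the larger jumps, which vanishes for $\alpha\le1$. By \eqref{LPRIME}, together they contribute at most
$$
C\big(q^{-1}+q^{-1}h^{1-\alpha}+q^{-2}h^{2-\alpha}\big)v(x_0)\le C(\vartheta+\vartheta^\alpha)h^{-\alpha}v(x_0).
$$
We have $v\le u$ on $B_4$ and $v\le\Lambda W$ outside $B_4$. Also $|z|\ge1$ when $x_0+z\notin B_4$. So the remaining part satisfies
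$$
\int_{|z|>h}\big(v(x_0+z)-v(x_0)\big)\frac{\tilde\kappa(x_0,z)}{|z|^{d+\alpha}}\dif z\le-ch^{-\alpha}v(x_0)+\kappa_1h^{-d-\alpha}i(\sigma)+C\Lambda.
$$
We insert these bounds in \eqref{LPRIME} and use $v(x_0)=\Lambda\Psi(x_0)$:
$$
\Lambda'\le\big(C(\vartheta+\vartheta^\alpha)-c\big)h^{-\alpha}\Lambda+C\vartheta^{-d-\alpha}i(\sigma)+C\Lambda.
$$
The constants $c$ and $C$ do not depend on $\vartheta$. A small $\vartheta$ gives \eqref{CLAIM}.

\smallskip
\emph{(Step 5) Conclusion.} By \eqref{CLAIM}, $\Lambda\lesssim I$ on $[0,1]$. Since $\zeta\ge\sigma$, letting $\eps\to0$ gives $\sigma^Nu\lesssim IW$. With Step 1 we get $u(1)\asymp IW$, and integration shows that $I\asymp M$. This proves \eqref{HAR}, and \eqref{HAR2} follows from \eqref{PHI}. Finally, the values of $\phi(s,x,t,\cdot)$ on any ball of radius $\rho$ are comparable. A partition of unity therefore turns \eqref{HAR2} into \eqref{FAC}.
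\end{proof}

\subsection{Equicontinuity}
We use the classical argument that overlapping kernels reduce oscillation; compare \cite{FS}.

\begin{lemma}\label{Osc}
Let $\mu,\mu'$ be measures with total masses in $[1-\epsilon,1+\epsilon]$. Suppose that $(\mu\wedge\mu')(\R^d)\ge c$ and $\mu(D^c)\vee\mu'(D^c)\le\epsilon$ for some Borel set $D$. Then for bounded $g$,
$$
\Big|\int g\,\dif\mu-\int g\,\dif\mu'\Big|\le(1-c)\operatorname{osc}_Dg+8\epsilon\|g\|_\infty,
$$
where null sets of $\mu+\mu'$ may be ignored on the right.
\end{lemma}

\begin{proof}
Subtract from $g$ the midpoint of its range on $D$. This costs at most $2\epsilon\|g\|_\infty$. The integral over $D^c$ is then at most $4\epsilon\|g\|_\infty$. The integral over $D$ is at most $(1+\epsilon-c)\operatorname{osc}_Dg$, because $|\mu-\mu'|(\R^d)\le2(1+\epsilon-c)$.
\end{proof}

\begin{lemma}\label{Equi}
For each $\tau>0$, the maps $x\mapsto P_{s,t}(x,\cdot)$ with $t-s\ge\tau$ and $(b,\kappa)\in\sC$ are uniformly equicontinuous in total variation. For $f\in C_c^\infty$, the functions $(s,x,t)\mapsto P_{s,t}f(x)$, $(b,\kappa)\in\sC$, are equicontinuous on compact subsets of $\{s<t\}$.
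\end{lemma}

\begin{proof}
Let $\dot\gamma_r=b(r,\gamma_r)$, $\gamma_s=x$ and $R\le1$. Apply the martingale property to $1-\psi((\cdot-\gamma_r)/R)$. Since $\omega_b(2R)/R\lesssim R^{-\alpha}$, we get
\begin{equation}\label{TAIL}
P_{s,r}(x,B(\gamma_r,2R)^c)\lesssim(r-s)R^{-\alpha}.
\end{equation}
Let $f$ be Borel with $|f|\le1$, and put $\Omega(s,\delta):=\sup_{|x-x'|\le\delta}|P_{s,t}f(x)-P_{s,t}f(x')|$. Take $|x-x'|\le\delta$ and $r=s+\delta^\alpha<t$. By \eqref{FAC} and \eqref{PHI}, $P_{s,r}(x',\cdot)\ge cP_{s,r}(x,\cdot)$ with $c\in(0,1)$. Let $K$ be large and $K\delta\le1$. By \eqref{TAIL} and Lemma \ref{Flow}, both measures have mass at most $CK^{-\alpha}$ outside a common ball of diameter $K\delta$. Lemma \ref{Osc} yields
$$
\Omega(s,\delta)\le(1-c)\,\Omega(s+\delta^\alpha,K\delta)+CK^{-\alpha},
$$
with $c$ and $C$ independent of $K$. If $\delta$ is small in terms of $j,K,\tau$, we can iterate $j$ times and obtain $\Omega(s,\delta)\le2(1-c)^j+Cc^{-1}K^{-\alpha}$. This proves the first claim.

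Equicontinuity in $s$ follows from the first claim, the identity $P_{s,t}=P_{s,s'}P_{s',t}$, the bound \eqref{TAIL} and $|\gamma_{s'}-x|\lesssim(1+|x|)(s'-s)$. For $f\in C_c^\infty$, the function $\sL_rf$ is bounded uniformly over $\sC$. Hence
\begin{equation}\label{LIPT}
\|P_{s,t}f-P_{s,t'}f\|_\infty\le C_f|t-t'|,\qquad t,t'\ge s,
\end{equation}
which gives equicontinuity in $t$.
\end{proof}

\section{A priori derivative and mass estimates}\label{S4}

Fix moduli $\bar\omega_b$ and $\bar\omega_\kappa\le\kappa_1$ satisfying \eqref{D}. Let $\sC_D$ be the set of $(b,\kappa)\in\sC$ with $\omega_b\le\bar\omega_b$ and $\omega_\kappa\le\bar\omega_\kappa$. Constants may now also depend on $\bar\omega_b$ and $\bar\omega_\kappa$. We write $\Delta_k^\rho$ for convolution with $\rho^{-d}h_k(\cdot/\rho)$.

\begin{theorem}\label{Der}
There are $\tau_*\in(0,1]$ and a summable sequence $(\eta_k)$ with $\eta_0\ge1$ such that the following holds. Let $(b,\kappa)\in\sC_D$, $0<t-s=\rho^\alpha\le\tau_*$ and $0\le f\in C_c^\infty$. Then $U:=P_{s,t}f$ and $U_k:=\Delta_k^\rho U$ satisfy, pointwise,
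\begin{equation}\label{DER}
2^{\alpha k}|U_k|+\rho^\alpha\cD U_k\lesssim\eta_kU,\qquad\rho|\nabla U_k|\lesssim\eta'_kU.
\end{equation}
Here $\eta_k':=\eta_k$ if $\alpha\ge1$, and for $\alpha<1$,
\begin{equation}\label{ETAP}
\eta'_k:=2^{-k}+2^{(1-\alpha)k}\omega_\kappa(2^{-k})+(1+J_\kappa)(\rho2^{-k})^{\alpha-1}\bar\omega_b(\rho2^{-k}).
\end{equation}
In both cases $\sum_k\eta'_k\lesssim1+J_\kappa$. The implicit constants do not depend on $J_\kappa$.
\end{theorem}

\begin{proof}
By a partition of unity we may assume that $f\ne0$ is supported in a ball $B(y,\rho)$. Let $u$ be as in \eqref{RES}, and normalize $f$ so that $M=1$. Put
$$
\ell_k:=2^{\beta_0k}\tilde\omega_b(2^{-k}),\qquad\epsilon_*:=\sum_{k\ge0}\big(\tilde\omega_\kappa(2^{-k})+\ell_k\big).
$$
By \eqref{MOD} and subadditivity,
$$
\epsilon_*\lesssim\int_0^\rho\big(\bar\omega_\kappa(r)+r^{-\beta_0}\bar\omega_b(r)\big)\frac{\dif r}r.
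$$
So we can make $\epsilon_*$ as small as we wish by the choice of $\tau_*$. The same comparison of sums with integrals gives $\sum_k\eta'_k\lesssim1+J_\kappa$ when $\alpha<1$.

\smallskip
\emph{(Step 1) A system of inequalities.} Let $w=W+\eps$ with $\eps\in(0,1]$, and set
$$
a_k:=2^{\alpha k}\sup_{\sigma\in[0,1]}\sigma^{N+3/\alpha}\|\Delta_ku(\sigma)\|_w,\qquad S:=\sum_ka_k.
$$
Since $u$ has bounded derivatives of all orders and $w\ge\eps$, the $a_k$ decay faster than any geometric sequence. Hence all quantities absorbed below are finite.

We have $\partial_\sigma\Delta_ku=\sG_\sigma\Delta_ku+R_k$, where $R_k$ is the commutator in Lemma \ref{LP}(iii). Let $k\ge k_0$. For either sign, put $\Lambda(\sigma):=0\vee\sup_x(\pm\Delta_ku/w)$. By Lemmas \ref{Env} and \ref{LP}(ii),
$$
\Lambda'\le-c2^{\alpha k}\Lambda+\|R_k\|_w\quad\text{a.e.\ on }\{\Lambda>0\}.
$$
We integrate over $[\sigma/2,\sigma]$ and bound $\Lambda(\sigma/2)$ by \eqref{HAR}. This gives
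$$
\|\Delta_ku(\sigma)\|_w\lesssim\sigma^{-N}\e^{-c2^{\alpha k}\sigma/2}+2^{-\alpha k}\sup_{\sigma'\in[\sigma/2,\sigma]}\|R_k(\sigma')\|_w.
$$
Since $\sigma^{3/\alpha}\e^{-c2^{\alpha k}\sigma/2}\lesssim2^{-3k}$, Lemma \ref{LP}(iii) yields
\begin{equation}\label{SYS}
a_k\lesssim2^{(\alpha-3)k}+\tilde\omega_\kappa(2^{-k})S+\sum_{j\ge0}\tilde\omega_b(2^{-(j\vee k)})2^{(1-\alpha)j}a_j.
\end{equation}
For $k<k_0$ this inequality follows directly from \eqref{HAR}.

\smallskip
\emph{(Step 2) The case $\alpha\ge1$.} Here \eqref{SYS} implies $a_k\lesssim2^{-k}+(\tilde\omega_\kappa(2^{-k})+\ell_k)S$. Summing gives $S\lesssim1+\epsilon_*S$. So $S\lesssim1$ if $\tau_*$ is small, and
$$
a_k\lesssim\eta_k:=2^{-k}+\bar\omega_\kappa(2^{-k})+\bar\omega_b(2^{-k}).
$$

\smallskip
\emph{(Step 3) The case $\alpha<1$.} For a positive nonincreasing sequence $v$, put
$$
v^*_k:=\max_{0\le i\le k}2^{-\beta_0(k-i)/2}v_i.
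$$
Then $v^*\ge v$, the sequence $v^*$ is nonincreasing, $v_j^*\le2^{\beta_0(k-j)/2}v_k^*$ for $j\le k$, and $\sum v_k^*\lesssim\sum v_k$. Take $v_k:=2^{-k}+\tilde\omega_\kappa(2^{-k})S$ and $S_*:=\sup_ka_k/v_k^*<\infty$. By \eqref{SYS},
$$
a_k\lesssim v_k+\ell_k\sum_{j\le k}2^{-\beta_0(k-j)}a_j+\sum_{j>k}\ell_ja_j\lesssim(1+\epsilon_*S_*)v_k^*.
$$
For small $\tau_*$ this gives $S_*\lesssim1$. Then $S\lesssim\sum v_k\lesssim1+\epsilon_*S$, so $S\lesssim1$ after decreasing $\tau_*$. Consequently
$$
a_k\lesssim\eta_k:=\bar v_k^*,\qquad\text{where }\bar v_k:=2^{-k}+\bar\omega_\kappa(2^{-k}).
$$
Next let $S_1:=\sum_k2^{\beta_0k}a_k$. From \eqref{SYS} and $S\lesssim1$,
$$
2^{\beta_0k}a_k\lesssim2^{-2k}+2^{\beta_0k}\omega_\kappa(2^{-k})+\ell_kS_1.
$$
Summing and absorbing once more, we find $S_1\lesssim1+J_\kappa$. Hence $2^{\beta_0k}a_k\lesssim\eta_k'$.

\smallskip
\emph{(Step 4) Conclusion.} Take $\sigma=1$, let $\eps\to0$ and restore $M$. For every $\alpha$ we obtain
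\begin{equation}\label{BLOCK}
2^{\alpha k}\|\Delta_ku(1)\|_W\lesssim\eta_kM,\qquad2^k\|\Delta_ku(1)\|_W\lesssim\eta'_kM.
\end{equation}
Now apply Lemma \ref{LP}(i), use $MW\lesssim u(1)$, and undo the scaling.
\end{proof}

The sequence $(\eta_k)$ does not depend on $\rho$. This is what allows us to sum over all time scales in the next proof.

\begin{theorem}\label{Mass}
Assume one of the following:
\begin{enumerate}[(a)]
\item $(b,\kappa)\in\sC_D$, and $\tau_*$ is as in Theorem \ref{Der};
\item $(b,\kappa)\in\sC$, $\tau_*=1$, and $\int_{B(x,r)}|V(t,z)|\dif z\le r^{d-\alpha}\bar\varpi(r)$ for all $t,x$ and $r\le1$, where $\int_0^1\bar\varpi(r)\dif r/r<\infty$.
\end{enumerate}
Then there is a finite nondecreasing function $E$ with $E(0+)=0$ such that
\begin{equation}\label{MASS}
\e^{-E(t-s)}\dif y\le m_{s,t}(\dif y)\le\e^{E(t-s)}\dif y,\qquad0<t-s\le\tau_*.
\end{equation}
It depends only on $T,\Theta$ and on $\bar\omega_b,\bar\omega_\kappa$, respectively $\bar\varpi$.
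\end{theorem}

\begin{proof}
Let $0<h<t-s$, and let $0\le f\in C_c^\infty(B(y,h^{1/\alpha}))$ be nonzero. Put $\mu(\tau):=m_{t-\tau,t}(f)$. By \eqref{BW}, for a.e.\ $\tau$,
$$
\mu'(\tau)=\int U\,V(t-\tau)\,\dif x,\qquad U:=P_{t-\tau,t}f.
$$
In particular $|\mu'|\le\|V\|_\infty\mu$, and $\mu>0$. We claim that for a.e.\ $\tau=\rho^\alpha\in[h,t-s]$,
\begin{equation}\label{MUP}
|\mu'(\tau)|\lesssim\tau^{-1}\Gamma(\rho)\mu(\tau),\qquad\text{where }\int_0^1\Gamma(\rho)\frac{\dif\rho}\rho<\infty.
\end{equation}
In case (b) this holds with $\Gamma=\bar\varpi$. To see it, bound $U$ by \eqref{HAR2} and \eqref{PHI}, and cover $\R^d$ by a lattice of balls of radius $\rho$.

In case (a), let $u$ be given by \eqref{RES} on the interval $[t-\tau,t]$, so that $\mu(\tau)=\rho^dM$. By \eqref{BLOCK}, the series $U=\sum_kU_k$ converges in $L^1$. Lemma \ref{Reg} and scaling give
$$
\mu'(\tau)=\sum_k\int\sL_{t-\tau}U_k\,\dif x=\rho^{d-\alpha}\sum_k\int\sG_1\Delta_ku(1)\,\dif x,
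$$
because a constant drift contributes nothing to these integrals. By Lemma \ref{Int}, \eqref{BLOCK} and \eqref{MOD}, the first inequality in \eqref{MUP} holds with
$$
\Gamma(\rho):=\int_1^\infty\frac{\bar\omega_\kappa(\rho r)}{r^{1+\alpha}}\,\dif r+\sum_{k\ge0}\eta_k(\rho2^{-k})^{\alpha-1}\bar\omega_b(\rho2^{-k}).
$$
By \eqref{D} and the boundedness of $\bar\omega_\kappa$,
$$
\int_0^1\Gamma(\rho)\frac{\dif\rho}\rho\lesssim\int_1^\infty\frac{1+\log r}{r^{1+\alpha}}\,\dif r+\sum_k\eta_k\int_0^1r^{\alpha-2}\bar\omega_b(r)\,\dif r<\infty.
$$
This proves \eqref{MUP}.

With $E(\tau):=C\int_0^{\tau^{1/\alpha}}\Gamma(\rho)\dif\rho/\rho$, integration yields
$$
\Big|\log\frac{m_{s,t}(f)}{\int f}\Big|\le\|V\|_\infty h+E(t-s).
$$
By a partition of unity this extends to every nonzero $0\le f\in C_c^\infty$. Letting $h\to0$ gives \eqref{MASS}.
\end{proof}

\section{Proofs of the main theorems}\label{S5}

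\subsection{Passage to the limit}
Assume \eqref{Hb} and \eqref{Hk}, and define
\begin{equation}\label{APP}
b^n(t,x):=\psi(x/n)b_{1/n}(t,x),\qquad
\kappa^n(t,\cdot,z):=\begin{cases}1,&|z|\le1/n,\\ \kappa(t,\cdot,z)*\varrho_{1/n},&|z|>1/n.\end{cases}
\end{equation}
Since $|b_{1/n}|\lesssim n$ on $B_{2n}$, we have
\begin{equation}\label{APPMOD}
\omega_{b^n}(r)\le\omega_b(r)+Cr,\qquad\omega_{\kappa^n}(r)\le\omega_\kappa(r)\wedge(Cnr).
\end{equation}
So all pairs $(b^n,\kappa^n)$ belong to one class $\sC$. Under \eqref{D} they belong to one class $\sC_D$. We mark the associated objects with the superscript $n$.

The drifts have uniformly linear growth and the kernels are uniformly bounded. In particular $\sL_t^n\Phi\lesssim\Phi$ for $\Phi(x)=(1+|x|^2)^{\alpha/4}$. Hence, for fixed $(s,x)$, the processes satisfy Aldous' criterion \cite[Theorem VI.4.5]{JS}. Their laws are tight, and the limit points have no fixed jump times.

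By Lemma \ref{Equi} and the Arzel\`a--Ascoli theorem, we may pass to a subsequence along which
\begin{equation}\label{LIM}
P^n_{s,t}f(x)\to P_{s,t}f(x)\quad\text{locally uniformly on }\{s<t\},\qquad f\in C_0(\R^d).
\end{equation}
By tightness, the $P_{s,t}$ are probability kernels and satisfy the Chapman--Kolmogorov equation, and every limit law is Markov with transition function $P$. The continuity in total variation from Lemma \ref{Equi} and the bound \eqref{LIPT} carry over to $P$.

For fixed $\rho=(t-s)^{1/\alpha}$, the fields $(b^n)_\rho$ are uniformly Lipschitz and converge to $b_\rho$ locally uniformly. Hence $\phi^n\to\phi$ pointwise. Let $0\le f\in C_c^\infty(B(y,\rho))$. By \eqref{HAR} we have $M\lesssim\|f\|_\infty$, so $P^n_{s,t}f\le CW$ with $C$ depending on $f,y,\rho$ but not on $n$. Dominated convergence gives $m^n_{s,t}(f)\to m_{s,t}(f)<\infty$. Therefore \eqref{HAR2} and \eqref{FAC} hold for $P$. For the same reason, \eqref{MASS} holds for $P$ whenever it holds for all $P^n$ with the same $E$ and $\tau_*$.

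\begin{lemma}\label{Dens}
If $P$ satisfies \eqref{MASS}, then it has a density $p$ which is continuous in $(x,y)$ and satisfies \eqref{TW}. Moreover,
\begin{equation}\label{CK}
p(s,\cdot,t,y)=P_{s,r}\,p(r,\cdot,t,y),\qquad s<r<t.
\end{equation}
\end{lemma}

\begin{proof}
Since $m_{s,t}=m_{s,r}P_{r,t}$, iteration of \eqref{MASS} gives $m_{s,t}(\dif y)\asymp\dif y$ for $s<t\le T$. Fix $(s,x)$. By \eqref{FAC}, $P_{s,t}(x,\cdot)$ has a density $g_t\asymp\phi(s,x,t,\cdot)$. Let
$$
\Omega(t,\delta):=\operatorname*{ess\,sup}_{|y-y'|\le\delta}|g_t(y)-g_t(y')|.
$$
Take $|y-y'|\le\delta$, $r=t-\delta^\alpha>s$ and $h\le\delta$. Put $\mu(\dif z):=P_{r,t}[\varrho_h(\cdot-y)](z)\,\dif z$, and define $\mu'$ in the same way from $y'$. Then $\int g_r\,\dif\mu=\int g_t\,\varrho_h(\cdot-y)$.

By \eqref{PHI}, both measures have densities comparable to $\delta^{-d}W((z-\xi)/\delta)$, for one and the same point $\xi$. So their overlap has mass at least some $c\in(0,1)$, and each has mass at most $CK^{-\alpha}$ outside $B(\xi,K\delta/2)$. By \eqref{MASS}, their total masses are $1+O(E(\delta^\alpha))$ for small $\delta$. We apply Lemma \ref{Osc} and let $h\to0$ at Lebesgue points of $g_t$:
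$$
\Omega(t,\delta)\le(1-c)\,\Omega(t-\delta^\alpha,K\delta)+C\big(K^{-\alpha}+E(\delta^\alpha)\big)\|g_{t-\delta^\alpha}\|_\infty.
$$
Since $\|g_r\|_\infty\lesssim(r-s)^{-d/\alpha}$, iterating $j$ times gives
$$
\limsup_{\delta\to0}\Omega(t,\delta)\lesssim\big((1-c)^j+K^{-\alpha}\big)(t-s)^{-d/\alpha}.
$$
As $j$ and $K$ are arbitrary, $g_t$ has a uniformly continuous version $p(s,x,t,\cdot)$. It satisfies \eqref{TW} everywhere.

Both sides of \eqref{CK} are continuous in $y$ and agree for a.e.\ $y$, so \eqref{CK} holds. Continuity in total variation then shows that $p$ is continuous in $x$, uniformly in $y$.
\end{proof}

\subsection{Proof of Theorem \ref{End}}
Part (i) was proved above. For (ii), note that the correction to the drift in \eqref{V} vanishes when $\alpha\le1$, and that
$$
\dv b^n=\psi(\cdot/n)\,(\dv b)*\varrho_{1/n}+n^{-1}(\nabla\psi)(\cdot/n)\cdot b_{1/n}.
$$
The last term is bounded uniformly in $n$. The integral term of $V^n$ is the mollification of the first expression in \eqref{Hdiv} with $\eps=1/n$, so it is uniformly bounded too. Thus Theorem \ref{Mass}(b) applies with $\bar\varpi(r)=\varpi(r)+Cr^\alpha$. Lemma \ref{Dens} gives (ii).

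For (iii), by the Markov property it suffices to pass to the limit in
$$
P^n_{s,t}f(x)=f(x)+\int_s^tP^n_{s,r}\sL^n_rf(x)\,\dif r,\qquad f\in C_c^\infty.
$$
The functions $\sL_r^nf$ are uniformly bounded. Suppose that the coefficients are continuous in $x$. Then for each $r$ these functions converge locally uniformly to the continuous function $\sL_rf$, and we conclude by weak convergence. This argument works for every $\alpha\in(0,2)$.

Under \eqref{Hdiv}, Lebesgue's differentiation theorem and Fubini's theorem give $\sL^n_rf\to\sL_rf$ a.e. For fixed $s,r,x$, the densities of $P^n_{s,r}(x,\cdot)$ are bounded by $CW$ uniformly in $n$. Hence they converge weakly in $L^1$, and again we can pass to the limit.\qed

\subsection{Proof of Theorem \ref{Main}}
Under \eqref{D} the coefficients are continuous in $x$. So the limit laws solve the martingale problem, as we have just seen. Theorem \ref{Mass}(a) and Lemma \ref{Dens} give the continuous density and \eqref{TW}.

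\smallskip
\emph{Derivative estimates.} Let $t-s=\rho^\alpha\le\tau_*$, $0\le f\in C_c^\infty$, $U^n:=P^n_{s,t}f$ and $U:=P_{s,t}f$. Then $U^n\to U$ boundedly and pointwise. So for each $k$ the blocks $U^n_k$ converge to $U_k$ in the same sense, together with their derivatives. Hence the first bound in \eqref{DER} holds for $U$. Under \eqref{G} the second holds as well, because $\omega_{\kappa^n}\le\omega_\kappa$ and $J_{\kappa^n}\le J_\kappa$. Approximating $f$ boundedly and pointwise extends both bounds to $0\le f\in C_b$.

It follows that $U=\sum_kU_k$ converges uniformly, and in $C_b^1$ under \eqref{G}. Recall that \eqref{G} is automatic for $\alpha\ge1$. For $\nu\in\mK$, the kernel $\nu_\eps:=\nu\one_{|z|>\eps}$ belongs to $\mK$, and $\cL^{\nu_\eps}U=\sum_k\cL^{\nu_\eps}U_k$. By \eqref{DER} we may let $\eps\to0$ term by term. Thus $\cL^\nu U=\sum_k\cL^\nu U_k$ exists, and
$$
\cD P_{s,t}f\lesssim(t-s)^{-1}P_{s,t}f,\qquad\text{and under \eqref{G}}\qquad|\nabla P_{s,t}f|\lesssim(t-s)^{-1/\alpha}P_{s,t}f.
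$$
For general $s<t\le T$, apply these bounds in \eqref{CK} with $r-s=\tau_*\wedge\frac{t-s}2$. Together with \eqref{TW}, this gives \eqref{FR} and \eqref{GR}.

\smallskip
\emph{Backward equation.} Assume \eqref{G}, and let $s<s'<t'\le s+\tau_*$. For $0\le f\in C_c^\infty$, by \eqref{BW},
$$
P^n_{s,t'}f(x)=P^n_{s',t'}f(x)+\int_s^{s'}\sum_k\sL^n_r\Delta_k^{(t'-r)^{1/\alpha}}P^n_{r,t'}f(x)\,\dif r.
$$
Each summand converges as $n\to\infty$. By \eqref{DER} and \eqref{ETAP}, it has a majorant independent of $n$ whose sum over $k$ is bounded for $r\in[s,s']$. So the identity holds for $P$ and $\sL$. In the same way it extends to $0\le f\in C_b$. Taking $f=p(t',\cdot,t,y)$ with $t'<t$ proves \eqref{BK} on short intervals, and hence on all intervals.

\smallskip
\emph{Uniqueness.} Let $X$ be any solution from $(s,x)$, with filtration $(\mathcal F_r)$. Let $s\le r_0<t'<t\le r_0+\tau_*$, $0\le f\in C_c^\infty$ and $U^n(r):=P^n_{r,t}f$. We claim that for every $R$,
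\begin{equation}\label{ERR}
\sup_{r\in[r_0,t'],\ |z|\le R}|(\sL_r-\sL^n_r)U^n(r)(z)|\to0\qquad(n\to\infty).
\end{equation}
For the nonlocal part, decompose $U^n(r)$ into blocks. By \eqref{DER}, the $k$-th block contributes at most $C\eta_k(t-t')^{-1}\|f\|_\infty$. For fixed $k$ its contribution tends to zero uniformly. Indeed, its first two derivatives are bounded uniformly in $n$ and $r$, and
$$
|\kappa-\kappa^n|(r,\cdot,z)\le\omega_\kappa(1/n)+\kappa_1\one_{|z|\le1/n}.
$$
For the drift part, we have $|b-b^n|\le\omega_b(1/n)$ on $B_n$. By \eqref{APPMOD}, $J_{\kappa^n}\lesssim n^{\beta_0}$. Theorem \ref{Der} therefore bounds this part by
$$
C\,n^{\beta_0}\omega_b(1/n)\,(t-t')^{-1/\alpha}\|f\|_\infty.
$$
This tends to zero, because $n^{\beta_0}\omega_b(1/n)\lesssim\int_{1/n}^{2/n}r^{-1-\beta_0}\omega_b(r)\dif r$. So \eqref{ERR} holds. Note that \eqref{G} was not used.

Let $\sigma_R:=t'\wedge\inf\{r\ge r_0:|X_r|>R\}$. By the usual approximation, the martingale property up to $\sigma_R$ extends to the time-dependent test function $U^n$. With \eqref{BW} it gives
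$$
\mE\big[U^n(\sigma_R,X_{\sigma_R})\,|\,\mathcal F_{r_0}\big]-U^n(r_0,X_{r_0})
=\mE\Big[\int_{r_0}^{\sigma_R}(\sL_r-\sL_r^n)U^n(r)(X_r)\,\dif r\,\Big|\,\mathcal F_{r_0}\Big].
$$
We let $n\to\infty$ and then $R\to\infty$, and obtain
$$
\mE[P_{t',t}f(X_{t'})\,|\,\mathcal F_{r_0}]=P_{r_0,t}f(X_{r_0}).
$$
By \eqref{LIPT} and the martingale property, the left side differs from $\mE[f(X_t)|\mathcal F_{r_0}]$ by at most $C_f(t-t')$. Hence $\mE[f(X_t)|\mathcal F_{r_0}]=P_{r_0,t}f(X_{r_0})$. This determines the finite-dimensional distributions of $X$.\qed

\subsection{Proof of Theorem \ref{Sharp}}
Extend $\omega$ by the constant $\omega(1)$ on $[1,\infty)$, and let
$$
b(x):=\frac{\omega(|x|)}{3}\,\frac{x}{|x|},\qquad b(0):=0.
$$
For $\omega(r)=r^{1-\alpha}$ this is, near the origin, a drift of the type studied in \cite{KMS}. If $|x|\ge|y|>0$, concavity gives
$$
3|b(x)-b(y)|\le\omega(|x|)-\omega(|y|)+2\omega(|y|)\Big(1\wedge\frac{|x-y|}{|y|}\Big)\le3\omega(|x-y|).
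$$
So $\omega_b\le\omega$.

Let $g(\tau,z)=\tau^{-d/\alpha}g(1,\tau^{-1/\alpha}z)$ be the isotropic stable density with generator $\cL^1$. It is smooth, with bounded derivatives, and is a mixture of centered Gaussians. Hence it is strictly radially decreasing, and $b\cdot\nabla g=-|b||\nabla g|$. Let $X$ be any solution from $(0,x)$. Applying the martingale property to $g(T+h-r,\cdot)$ with $h>0$, we get
$$
0\le\mE g(h,X_T)=g(T+h,x)-\mE\int_0^T|b(X_r)|\,|\nabla g(T+h-r,X_r)|\,\dif r.
$$
By Fatou's lemma,
\begin{equation}\label{FIN}
\int_0^T\mE\big[|b(X_r)|\,|\nabla g(T-r,X_r)|\big]\dif r\le g(T,x)<\infty.
\end{equation}
Suppose that the lower bound in \eqref{TW} holds. Since $b$ is bounded, the law of $X_r$ then dominates $c\one_{B_1}(z)\dif z$ for some $c>0$ and all $r\in[T/2,T]$. For $\rho=\tau^{1/\alpha}\le1/2$, scaling gives
$$
\int_{\rho<|z|<2\rho}|b(z)|\,|\nabla g(\tau,z)|\,\dif z\ge c'\,\frac{\omega(\rho)}\rho.
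$$
Since $\dif\tau=\alpha\rho^{\alpha-1}\dif\rho$, the left side of \eqref{FIN} is at least a positive multiple of $\int_0^{\rho_0}\rho^{\alpha-2}\omega(\rho)\dif\rho$ for some $\rho_0>0$. This integral is infinite, a contradiction.\qed

\end{document}
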